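\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\dm}{d_{\mathrm m}}\newcommand{\ds}{d_{\mathrm s}}
\newcommand{\dw}{d_{\mathrm w}}\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dN}{d_{\mathrm N}}
\newcommand{\eps}{\epsilon}\newcommand{\om}{\omega}\newcommand{\kp}{\kappa}
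\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A sharp topological upper estimate of martingale dimension\\
for sub-Gaussian diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the martingale dimension $\dm$ of a symmetric diffusion satisfying sub-Gaussian heat kernel estimates with the Nagata dimension $\dN$ of its state space. We prove that $\dm\le\dN$ whenever the Hausdorff and walk dimensions satisfy $\dH<\dw+1$. On spaces with $\dN=1$, this extends the range of spectral dimensions that force $\dm=1$ from $\ds<2$ to $\ds<2+2/\dw$. The condition is optimal: for every $\dw\ge2$ and every $\dH\ge\dw+1$, we construct a compact geodesic example with $\dN=1$ and $\dm\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}
The problem of counting the martingales needed to represent all others by stochastic integration goes back to Motoo and Watanabe~\cite{MW} for Markov processes and to Davis and Varaiya~\cite{DV} for filtrations. For the martingale additive functionals of a symmetric diffusion, this number is called the martingale dimension and is denoted by $\dm$. It equals $n$ for the Brownian motion on $\R^n$. On a singular space, it serves as the dimension of a measurable tangent space.

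Kusuoka~\cite{Ku} discovered that $\dm=1$ on Sierpinski gaskets. Hino~\cite{Hi13} proved the same for post-critically finite self-similar sets with regular harmonic structures, and obtained
\begin{equation}\label{eq:hino}
 1\le\dm\le\ds
\end{equation}
for the Brownian motion on generalized Sierpinski carpets. Here, $\ds=2\dH/\dw$ is the spectral dimension, and $\dH$ and $\dw$ are the Hausdorff and walk dimensions. Later work dispensed with self-similarity. Hino~\cite{Hi25} gave a criterion for $\dm=1$ in terms of capacities of points, and Eriksson-Bique and Murugan~\cite{EM1} showed that sub-Gaussian heat kernel estimates imply $\dm<\infty$. Chen and Murugan~\cite{CM} recently proved that these estimates imply \eqref{eq:hino}.

Inequality \eqref{eq:hino} determines $\dm$ only if $\ds<2$, that is, if $\dH<\dw$. It gives the same bound for the Menger sponge, which is topologically a curve, as for the plane. This leads to two questions.
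\begin{itemize}
\item Does the topology of the state space give a better bound than $\ds$?
\item If so, for exactly which values of $\dH$ and $\dw$?
\end{itemize}
The covering dimension is not suitable in general, because there are planar carpets of positive area that support a Poincar\'e inequality and have two independent directions of differentiation~\cite{MTW}. Following Kleiner and Schioppa~\cite{KS}, we use its scale-invariant version, the Nagata dimension $\dN$. We prove that every sub-Gaussian diffusion satisfies
\[
 \dm\le\max\Bigl\{\dN,\ 2+\frac{\dH-\dw-1}{\theta}\Bigr\},
\]
where $\theta$ is a H\"older exponent of harmonic functions (Theorem~\ref{th:main1}). In particular,
\begin{equation}\label{eq:intro}
 \dm\le\dN\qquad\text{if }\dH<\dw+1.
\end{equation}
Neither self-similarity nor geometric symmetry is assumed. The condition holds whenever $\dH<3$, so it covers all the carpets in $\R^3$, and it gives $\dm=1$ for the Menger sponge. Conversely, for every $\dw\ge2$ and every $\dH\ge\dw+1$, including equality, there is a compact geodesic example with $\dN=1$ and $\dm\ge2$ (Theorem~\ref{th:main2}). Thus \eqref{eq:intro} describes exactly the exponents that force $\dm\le\dN$. We do not claim that the term involving $\theta$ is optimal when $\dm\ge3$.

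When $\dw=2$, $\dm$ equals Cheeger's analytic dimension~\cite{Mu}, whose relation to $\dN$ was asked about in \cite[Question~1.2]{KS}. Our proofs include this case, but our concern is the fractal range $\dw>2$. There the energy measures are singular~\cite{KM20}, and the space has no Lipschitz differentiable structure \cite[Theorem~4.1]{EM2}.

The upper estimate starts from Hino's idea of blowing up harmonic functions to a map into $\R^n$ with a scalar energy matrix. As in \cite{Hi25,CM}, no limiting Dirichlet form is needed. We do retain the limiting metric space, and we study the fibers of the map. A capacity estimate shows that they are totally disconnected. Harmonicity then gives the map a real-valued local degree, and a transfer argument, as for branched coverings, produces cohomology in dimension $n$. The examples come from an action of a free group of the kind studied by Nekrashevych~\cite{Ne}, combined with a gluing of layers in the manner of Laakso~\cite{La} and Cheeger and Kleiner~\cite{CK}.

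Section~2 collects definitions and known results. Section~3 proves the upper estimate and applies it to Sierpinski carpets. Section~4 constructs the examples, granting one proposition that is proved in Section~5.

The letters $c$ and $C$ stand for positive constants that may change from line to line, and $\asymp$ means comparability up to such constants.

\section{Martingale dimension of sub-Gaussian diffusions}
Let $(K,d)$ be a complete, locally compact, separable metric space with at least two points, and let $\mu$ be a Radon measure with full support. Let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(K,\mu)$. The mutual energy measures $\nu_{f,g}$ are normalized by $\nu_{f,g}(K)=2\cE(f,g)$, and $\nu_f=\nu_{f,f}$. They obey the Leibniz and chain rules and extend to functions that are locally in $\cF$ \cite[Section~3.2]{FOT}. For an open set $O$, let $\cF(O)$ be the closure of $\cF\cap C_c(O)$ in $\cF$. A function $h$ is \emph{harmonic} in $O$ if $\cE(h,f)=0$ for all $f\in\cF(O)$.

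For $f=(f_1,\dots,f_n)\in\cF^n$, put
\[
 \nu_f=\frac1n\sum_{i=1}^n\nu_{f_i},\qquad
 \Phi_f=\Bigl(\frac{d\nu_{f_i,f_j}}{d\nu_f}\Bigr)_{i,j=1}^n .
\]
The matrix $\Phi_f$ is nonnegative definite and has trace $n$. We use the martingale dimension only through the following characterization.

\begin{theorem}[{\cite[Theorem~3.4]{Hi10}}]\label{th:index}
We have $\dm\ge n$ if and only if, for some $f\in\cF^n$, $\Phi_f$ is invertible on a set of positive $\nu_f$-measure.
\end{theorem}

There is a finite measure $\nu$ with $\nu_f\ll\nu$ for all $f\in\cF$, and $(f,g)\mapsto d\nu_{f,g}/d\nu$ is continuous from $\cF\times\cF$ to $L^1(K,\nu)$ \cite[Section~2]{Hi10}.

\begin{definition}
Let $\dH>0$ and $\dw\ge2$. We say that $(K,d,\mu,\cE,\cF)$ is \emph{sub-Gaussian of type $(\dH,\dw)$} if $\mu(B(x,r))\asymp r^{\dH}$ for $0<r<\diam K$ and, for $0<t<(\diam K)^{\dw}$, the heat kernel $p_t(x,y)$ exists and is bounded above and below by expressions of the form
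\[
 Ct^{-\dH/\dw}\exp\bigl(-c\,(d(x,y)^{\dw}/t)^{1/(\dw-1)}\bigr).
\]
We then write $\kp=\dH-\dw$.
\end{definition}

Such a space is connected. The following consequences of the heat kernel estimates are standard; see \cite{BGK,GHL} and \cite[Theorem~4.5]{KM23}. We write $\fint$ for a normalized integral and $f_B$ for the mean of $f$ on $B$.

\begin{proposition}\label{prop:known}
On a sub-Gaussian space, there exist $A\ge1$ and $\theta\in(0,1]$ such that the following hold for all $x\in K$ and $0<r<c\diam K$.
\begin{enumerate}[\rm(i)]
\item For $f\in\cF$,
\begin{equation}\label{eq:PI}
 \fint_{B(x,r)}|f-f_{B(x,r)}|^2\,d\mu\le Cr^{-\kp}\nu_f(B(x,Ar)).
\end{equation}
\item A bounded function $h$ that is harmonic in $B(x,2r)$ has a version satisfying
\[
 |h(y)-h(z)|^2\le C\Bigl(\frac{d(y,z)}r\Bigr)^{2\theta}
 \fint_{B(x,2r)}|h-h_{B(x,2r)}|^2\,d\mu,\qquad y,z\in B(x,r).
\]
\item The heat kernel killed outside $B(x,Ar)$ satisfies
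\[
 \int_0^{(Ar)^{\dw}}p_t^{B(x,Ar)}(y,z)\,dt\ge cr^{-\kp}
 \qquad\text{for a.e.\ }y,z\in B(x,r).
\]
\end{enumerate}
\end{proposition}

For the examples, we need a converse. The following is a special case of Anttila's form of the criterion by Poincar\'e and cutoff Sobolev inequalities, for which see also \cite{GHL}. The off-diagonal lower bound comes from the usual chaining along geodesics.

\begin{theorem}[{cf.\ \cite[Theorem~4.9]{An}}]\label{th:criterion}
Suppose that $K$ is geodesic, $\mu(B(x,r))\asymp r^{\dH}$, and \eqref{eq:PI} holds for all balls with $\kp=\dH-\dw$. Suppose also that there is $\delta>0$ such that every ball $B(x,R)$ admits $\xi\in\cF\cap C_c(B(x,2R))$ with $0\le\xi\le1$, $\xi=1$ on $B(x,R)$, and
\begin{equation}\label{eq:CE}
 \nu_\xi(B(x',t))\le C(t/R)^\delta t^{\kp},\qquad x'\in K,\ 0<t\le3R.
\end{equation}
Then the space is sub-Gaussian of type $(\dH,\dw)$.
\end{theorem}

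\begin{definition}[cf.\ \cite{LS}]
The \emph{Nagata dimension} $\dN$ of $K$ is the least integer $k$ for which there is $C$ with the following property. For every $s>0$, $K$ has a cover by sets of diameter at most $Cs$, colored with $k+1$ colors, in which distinct sets of the same color are at distance at least $s$.
\end{definition}

The covering dimension, denoted by $\dim$, does not exceed $\dN$. The Nagata dimension is invariant under quasisymmetric homeomorphisms \cite[Theorem~1.2]{LS}.

\section{Upper estimate by the Nagata dimension}
Throughout this section, the space is sub-Gaussian of type $(\dH,\dw)$, and $A$ and $\theta$ are as in Proposition~\ref{prop:known}.

\begin{theorem}\label{th:main1}
We have
\[
 \dm\le\max\Bigl\{\dN,\ 2+\frac{\dH-\dw-1}{\theta}\Bigr\}.
\]
In particular, $\dm\le\dN$ if $\dH<\dw+1$, and hence whenever $\dH<3$.
\end{theorem}

\begin{corollary}\label{cor:carpet}
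For the Brownian motion on a generalized Sierpinski carpet $K\subset\R^D$ with $\dH<\dw+1$, we have $\dm\le\dim K$. This applies to every carpet with $D\le3$. In particular, $\dm=1$ for the Menger sponge.
\end{corollary}

The proof rests on three propositions, which we state first. Put $R_1=20A^2$ and $R_2=2AR_1$. A \emph{blowup} is a compact pointed space $(X,o)$ that is a Gromov--Hausdorff limit of the balls $(\bar B(x_k,R_2r_k),d/r_k,x_k)$, for some $x_k\in K$ and $r_k\to0$. In a blowup, we write $B(R)$ for $B(o,R)$.

\begin{proposition}\label{prop:blowup}
Let $2\le n\le\dm$. There exist a blowup $(X,o)$, finite measures $\mu_\infty$ and $\nu_\infty$ on $X$, and a $\theta$-H\"older map $h\colon X\to\R^n$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\nu_\infty(\bar B(1))\ge1$.
\item For $x\in B(R_1)$ and $t\le R_1$, we have $\mu_\infty(B(x,t))\asymp t^{\dH}$. Moreover, if $f=\phi\circ h$ with $\phi$ smooth, then
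\[
 \fint_{B(x,t)}|f-f_{B(x,t)}|^2\,d\mu_\infty
 \le Ct^{-\kp}\int_{B(x,2At)}|\nabla\phi(h)|^2\,d\nu_\infty .
\]
\item Let $1\le R\le R_1$. If $u\in C^\infty(\R^n)$ is positive and superharmonic near $h(\bar B(AR))$, then
\[
 \int_{B(R)}(-\Delta u)(h)\,d\nu_\infty\le C\inf_{B(R)}u(h).
\]
\item Let $V\subset B(2)$ and $U\subset\R^n$ be open, and suppose that $h$ maps $V$ properly into $U$. Then $h_*(\nu_\infty|_V)$ has a locally constant Lebesgue density on $U$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:light}
If, in addition, $\kp<1+(n-2)\theta$, then $h^{-1}(y)\cap\bar B(3)$ is totally disconnected for every $y\in\R^n$.
\end{proposition}

\begin{proposition}\label{prop:transfer}
If the conclusion of Proposition~\ref{prop:light} holds, then $\dim X\ge n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main1} and Corollary~\ref{cor:carpet}]
Every blowup satisfies $\dim X\le\dN$. Indeed, fix $s>0$ and cover each rescaled ball as in the definition of $\dN$. By the doubling property, the number of sets is bounded in $k$. Their Hausdorff limits along a subsequence form a finite closed cover of $X$ with mesh at most $Cs$ and multiplicity at most $\dN+1$.

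Suppose that an integer $n\le\dm$ exceeds the asserted bound. Since $K$ is connected, $\dN\ge1$, so $n\ge2$. Also, $\kp<1+(n-2)\theta$. The three propositions give $n\le\dim X\le\dN$, a contradiction. If $\kp<1$, the second term of the maximum is less than $2$, so $\dm\le\dN$.

The Brownian motion on a carpet is sub-Gaussian with $\dH<D$ \cite{BB}. A small ball in $K$ is covered by boundedly many cells of comparable size. Hence every blowup is isometric to a closed subset of a finite union of similar copies of $K$. The sum theorem gives $\dim X\le\dim K$, and the same argument applies. The Menger sponge has covering dimension one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
\emph{Step 1: harmonic functions.}
Take a locally finite cover of $K$ by balls of radius at most $1/k$ with $\nu$-null boundaries. Let $O_k$ be the complement of the union of these boundaries. Then $\nu(K\setminus O_k)=0$, and $O_k$ is a disjoint union of open sets of diameter at most $2/k$. For large $k$, applying \eqref{eq:PI} to the part of a function in each of these sets, on a ball of radius $C/k$, gives
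\[
 \|u\|_{L^2(K,\mu)}^2\le Ck^{-\dw}\cE(u,u),\qquad u\in\cF(O_k).
\]
For bounded $f\in\cF$, let $u_k$ be the $\cE$-orthogonal projection of $f$ onto $\cF(O_k)$. Then $f-u_k$ is harmonic in $O_k$, and it is bounded by the Markov property. The sequence $u_k$ is bounded in $\cF$ and tends to $0$ in $L^2$, hence weakly in $\cF$. Therefore $\cE(u_k,u_k)=\cE(f,u_k)\to0$.

Theorem~\ref{th:index} and the continuity of energy densities now give an open set $O$ and a bounded $g\in\cF^n$, harmonic in $O$, such that $\Phi_g$ is invertible on a subset of $O$ of positive $\nu_g$-measure. Choose an invertible matrix $H$ in the essential range of $\Phi_g|_O$ and replace $g$ by $H^{-1/2}g$. Then the identity matrix $I$ lies in that essential range.

\emph{Step 2: choice of balls.}
Put $\Lambda=4AR_2$. For each $k$, take a compact set $F\subset O\cap\{|\Phi_g-I|<1/k\}$ with $\nu_g(F)>0$. Choose $r_k<1/k$ so that the $\Lambda r_k$-neighborhood $F'$ of $F$ lies in $O$ and $\nu_g(F'\setminus F)\le\nu_g(F)/k$. Let $B_j$ be the balls of radius $r_k$ around a maximal $r_k$-separated subset of $F$. The enlarged balls $\Lambda B_j$ have bounded overlap, so
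\[
 \sum_j\bigl(\nu_g(\Lambda B_j)+k\,\nu_g(\Lambda B_j\setminus F)\bigr)
 \le C\nu_g(F)\le C\sum_j\nu_g(B_j).
\]
One of them, $B=B(x_k,r_k)$, therefore satisfies
\[
 0<\nu_g(\Lambda B)+k\,\nu_g(\Lambda B\setminus F)\le C\nu_g(B).
\]
Replace $d$, $\mu$, $\cE$ by $d/r_k$, $\mu_k=r_k^{-\dH}\mu$, $r_k^{-\kp}\cE$. This does not affect the constants in Proposition~\ref{prop:known}. Subtracting a constant from $g$ and multiplying by a scalar, we obtain $h_k$ with $h_k(x_k)=0$ such that $\nu_k=\nu_{h_k}$ satisfies
\begin{equation}\label{eq:approx}
 \nu_k(B(x_k,1))=1,\qquad \nu_k(B(x_k,\Lambda))\le C,\qquad
 \int_{B(x_k,\Lambda)}|\Phi_{h_k}-I|\,d\nu_k\to0 .
\end{equation}

\emph{Step 3: the limit.}
By Proposition~\ref{prop:known}\,(i) and (ii), the maps $h_k$ are uniformly $\theta$-H\"older on $X_k=\bar B(x_k,R_2)$. Along a subsequence, embed the $X_k$ isometrically in a compact space $Z$ so that $X_k\to X$ and $x_k\to o$. Extend $h_k$ to $Z$ with a uniform H\"older bound. Along a further subsequence, $h_k\to h$ uniformly, and the restrictions of $\mu_k$ and $\nu_k$ to $X_k$ converge weakly to measures $\mu_\infty$ and $\nu_\infty$.

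Property (a) and the volume bounds follow. By \eqref{eq:approx} and the chain rule, the energy measures of $\phi(h_k)$ on $X_k$ converge weakly to $|\nabla\phi(h)|^2\nu_\infty$. Write the left side of \eqref{eq:PI} as a double integral, and use lower semicontinuity on open balls and upper semicontinuity on closed balls. This gives (b).

\emph{Step 4: proof of (c).}
Fix $x\in B(R)$ and a small $\eps>0$. Let $B_k'\subset B(x_k,R)$ be balls of radius $\eps$ whose centers converge to $x$. Let $P_t$ be the heat semigroup and $P_t'$ the semigroup killed outside $B(x_k,AR)$. Put
\[
 v_k=\frac1{\mu_k(B_k')}\int_0^{(AR)^{\dw}}P_t'1_{B_k'}\,dt\ \in\cF(B(x_k,AR)),
\]
and take a quasi-continuous version. These functions are nonnegative and bounded uniformly in $k$. By Proposition~\ref{prop:known}\,(iii), $v_k\ge c$ quasi-everywhere on $B(x_k,R)$, with $c$ independent of $\eps$. Since $P_tv_k\ge P_t'v_k$, every nonnegative $f\in\cF$ satisfies
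\[
 \cE(v_k,f)=\lim_{t\to0}\frac1t\int(v_k-P_tv_k)f\,d\mu_k\le\fint_{B_k'}f\,d\mu_k .
\]
For large $k$, $u$ is positive and superharmonic near $h_k(\bar B(x_k,AR))$. By locality, we may take $f=u(h_k)$. Test the harmonicity of the component $h_{k,i}$ against $v_k\,\partial_iu(h_k)$ and sum over $i$. With \eqref{eq:approx}, this yields
\[
 2\cE(v_k,u(h_k))=-\sum_{i,j}\int v_k\,\partial_{ij}u(h_k)\,d\nu_{h_{k,i},h_{k,j}}
 \ge c\int_{B(x_k,R)}(-\Delta u)(h_k)\,d\nu_k-o(1).
\]
Letting $k\to\infty$ and then $\eps\to0$ proves (c).

\emph{Step 5: proof of (d).}
Let $\phi\in C_c^\infty(U)$. The sets $F_1=h^{-1}(\supp\phi)\cap V$ and $F_0=h^{-1}(\supp\phi)\setminus V$ are disjoint compact subsets of $X$. Take $\zeta\in C(Z)$, supported within distance $3$ of $o$, that equals $1$ near $F_1$ and $0$ near $F_0$. For large $k$, $\zeta$ is locally constant near $X_k\cap h_k^{-1}(\supp\phi)$. Thus $\zeta\phi(h_k)$ is locally either $\phi(h_k)$ or $0$, and its extension by zero belongs to $\cF\cap C_c(B(x_k,4))$. Harmonicity gives
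\[
 \sum_j\int\zeta\,\partial_j\phi(h_k)\,d\nu_{h_{k,j},h_{k,i}}=0,\qquad i=1,\dots,n.
\]
In the limit, $\int_V\partial_i\phi(h)\,d\nu_\infty=0$. Hence the distributional gradient of $h_*(\nu_\infty|_V)$ vanishes on $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
Fix $y\in\R^n$; the constants below may depend on $y$. If $h\equiv y$ on $\bar B(2A)$, then (c) with $R=2$ and $u=\eps-|\cdot-y|^2$ contradicts (a) for small $\eps$. So $h(x_0)\ne y$ for some $x_0\in\bar B(2A)$.

For $0<\eps\le1$, apply (c) with $R=R_1$ to
\[
 u=\log\frac{C}{|\cdot-y|^2+\eps^2}\quad(n=2),\qquad
 u=(|\cdot-y|^2+\eps^2)^{1-n/2}\quad(n\ge3).
\]
These functions are superharmonic, $-\Delta u\ge c\eps^{-n}$ on $\bar B(y,\eps)$, and $u(h(x_0))\le C$. Hence
\[
 \nu_\infty\bigl(B(R_1)\cap\{|h-y|\le\eps\}\bigr)\le C\eps^n .
\]
For small $\eps$, take a smooth $\phi$ equal to $1$ on $B(y,\eps)$, as follows. If $n\ge3$, $\phi$ vanishes outside $B(y,2\eps)$ and $|\nabla\phi|\le C/\eps$. If $n=2$, $\phi$ vanishes outside $B(y,\sqrt\eps)$ and $|\nabla\phi|\le C/(|\cdot-y|\,|\log\eps|)$. The measure $m_\eps=|\nabla\phi(h)|^2\nu_\infty$ then satisfies
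\begin{equation}\label{eq:small}
 m_\eps(B(R_1))\le
 \begin{cases}C/|\log\eps|,&n=2,\\ C\eps^{n-2},&n\ge3.\end{cases}
\end{equation}

Let $\Gamma$ be a connected component of $h^{-1}(y)\cap\bar B(3)$. We bound its diameter by the telescoping argument of \cite{HK}. Let $x\in\Gamma$ and $t_j=6A\,2^{-j}$. The function $f=\phi(h)$ equals $1$ on $B(x,c\eps^{1/\theta})$. For small $\eps$, it vanishes on a fixed ball around $x_0$, which is contained in $B(x,t_0)$. Comparing the means of $f$ on this ball and on the balls $B(x,t_j)$ by (b), we obtain
\[
 1\le C\sum_{j:\,t_j\ge c\eps^{1/\theta}}\bigl(t_j^{-\kp}\,m_\eps(B(x,2At_j))\bigr)^{1/2}.
\]
Put $s=1$ if $n=2$. If $n\ge3$, choose $s$ with $\max\{\kp,1\}<s<1+(n-2)\theta$. In both cases $\sum_jt_j^{(s-\kp)/2}<\infty$, so some $t=t(x)\in[c\eps^{1/\theta},t_0]$ satisfies
\[
 m_\eps(B(x,2At))\ge ct^s\ge c\,t\,\eps^{(s-1)/\theta}.
\]
These balls lie in $B(R_1)$. Select a disjoint subfamily, with centers $x_i$, whose fivefold enlargements cover $\Gamma$. Since $\Gamma$ is connected,
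\[
 \diam\Gamma\le C\sum_it(x_i)\le C\eps^{-(s-1)/\theta}m_\eps(B(R_1)).
\]
By \eqref{eq:small}, the right side tends to $0$ with $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Take $x\in\bar B(1)\cap\supp\nu_\infty$ and put $y=h(x)$. The set $h^{-1}(y)\cap\bar B(3)$ is compact and totally disconnected. Hence $x$ has an open neighborhood $W\subset B(2)$ with $y\notin h(\partial W)$. Let $U$ be an open ball around $y$ that misses $h(\partial W)$, and put $V=W\cap h^{-1}(U)$. Then $h\colon V\to U$ is proper. By (d), $h_*(\nu_\infty|_V)$ has a constant density $a$, and $a>0$ because $x\in V$.

Let $\mathcal A$ be the direct image under $h|_V$ of the constant sheaf $\R$. A section of $\mathcal A$ over an open set $U'\subset U$ is a locally constant function $f$ on $V\cap h^{-1}(U')$. Each level set of $f$ is open and is mapped properly into $U'$, and only finitely many level sets meet the preimage of a compact set. By (d), $h_*(f\nu_\infty)$ has a locally constant density on $U'$. Sending $f$ to this density defines a sheaf homomorphism $\mathcal A\to\R$. Its composition with the natural map $\R\to\mathcal A$ is multiplication by $a$. Therefore $H_c^n(U;\R)=\R$ injects into $H^n_c(U;\mathcal A)$.

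The fibers of $h|_V$ are compact and totally disconnected, so their cohomology vanishes in positive degrees. For a proper map with such fibers, the Vietoris mapping theorem \cite[Section~II.11]{Br} gives $H^n_c(U;\mathcal A)\cong H^n_c(V;\R)$. Thus $H_c^n(V;\R)\ne0$. Since cohomology vanishes above the covering dimension \cite[Section~II.16]{Br}, we have $\dim X\ge\dim V\ge n$.
\end{proof}

\section{Optimality of the condition $\dH<\dw+1$}
The purpose of this section is to prove the following.

\begin{theorem}\label{th:main2}
For all $\beta\ge2$ and $\alpha\ge\beta+1$, there is a compact geodesic sub-Gaussian space of type $(\alpha,\beta)$ with $\dN=1$ and $\dm\ge2$. Consequently, $\dm\le\dN$ holds for all sub-Gaussian spaces of type $(\alpha,\beta)$ if and only if $\alpha<\beta+1$.
\end{theorem}

The space lies over the torus $\T=\R^2/\Z^2$, and the form is defined by lifts of the two coordinate flows. At every scale we stack shifted copies of the square grid and connect them by spiral staircases at their vertices. This opens the vertices into holes and makes the space one-dimensional. Additional layers over thin strips make it geodesic.

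Put $\kp=\alpha-\beta\ge1$. Fix an odd integer $L=2\ell+1$, sufficiently large in terms of $\alpha$ and $\beta$. Constants may depend on $L$. We use the maximum norm on $\R^2$ and $\T$.

Let $\F$ be the free group on $a_1,a_2$, with word length $|g|$ and abelianization $g\mapsto\bar g\in\Z^2$. Its Cayley tree $\cT$ has the edges $\{g,a_ig\}$, of length one, so right multiplications are isometries. For a finitely supported signed measure $\eta$ on $\F$ of total mass zero, $\|\eta\|$ denotes the supremum of $\int f\,d\eta$ over all $1$-Lipschitz $f$. The right translate of a measure $\eta$ by $g$ is written $\eta g$.

\subsection{Patterns}
Let $N\ge2$ and $M=\min\{N,2L\}$. We call $1,\dots,N$ \emph{sheets} and divide them into \emph{bundles}, each having between $M$ and $4L$ elements. Choose points $p_z\in120\Z^2\cap[0,L/10]^2$, $z=1,\dots,N$, that are distinct within each bundle. Put
\[
 C_z=p_z+\{0,\dots,L-1\}^2,\qquad S=\{(x,z)\mid x\in C_z\},\qquad b(x,z)=x.
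\]
Let $\tau_i$ be the permutation of $S$ that shifts each $C_z$ cyclically by $e_i$.

The \emph{corners} of $C_z$ are the four $40\times40$ subsquares at its vertices. If $z'\ne z$ is in the same bundle, then $C_{z'}$ contains at least one corner of $C_z$. We assign $z'$ to one such corner. For each corner of $C_z$, fix a cyclic permutation of the set formed by $z$ and the sheets assigned to that corner.

Define a permutation $\Pi$ of $S$ with $b\circ\Pi=b$ as follows. Over the points of a corner, $\Pi$ applies the chosen cyclic permutation to the sheets concerned. Over $x^\circ=(\lfloor3L/4\rfloor,\lfloor3L/4\rfloor)$, it permutes all $N$ sheets cyclically. It fixes all other elements. These rules are consistent, because the corners belonging to one bundle are disjoint and do not contain $x^\circ$. Put
\[
 \sigma_1=\Pi\tau_1\Pi^{-1},\qquad\sigma_2=\tau_2 .
\]
Then $b(\sigma_is)=b(s)+e_i-L\gamma_i(s)e_i$ with $\gamma_i(s)\in\{0,1\}$. We say that $\sigma_i$ \emph{carries} at $s$ if $\gamma_i(s)=1$.

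\begin{lemma}\label{lem:pattern}
Each orbit of $\sigma_i$ has $L$ elements and exactly one carry. Any two elements of $S$ are connected by steps $s\leftrightarrow\sigma_is$ without carries.
\end{lemma}
\begin{proof}
The first assertion holds for $\tau_i$, and $\Pi$ preserves $b$. Removing the carry from an orbit of $\sigma_i$ leaves a path on which the $i$th coordinate of $b$ runs through $L$ consecutive integers starting in $[0,L/10]$. Hence every element is connected to one over $x^\circ$. A turn around a unit square with vertex $x^\circ$ permutes all the sheets cyclically.
\end{proof}

\subsection{Flows and weights}
We choose bounded sequences of positive integers $N_m$ and $Q_m$ such that
\begin{equation}\label{eq:param}
 \prod_{j\le m}N_jQ_j\asymp L^{\kp m},\qquad \prod_{j\le m}Z_j\asymp1,\qquad
 \text{where }Z_j=\frac{(L-1)^2+(2L-1)Q_j^{-\beta/\kp}}{N_j^{\beta/\kp}} .
\end{equation}
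If $\beta=2$, take $Q_m=1$. The two requirements then coincide, and we meet them by rounding $L^\kp$ up or down at each step to get $N_m$. If $\beta>2$, take $N_m=\lfloor(L-1)^{2\kp/\beta}\rfloor$ when $\prod_{j<m}Z_j<1$, and $N_m=\lceil L^{2\kp/\beta}\rceil$ otherwise. These choices give $Z_m\ge1$ and $Z_m\le1$, respectively, whatever $Q_m$ is. Then round $L^\kp/N_m$ up or down to get $Q_m$, so that the first requirement holds. Since $\kp\ge1$ and $L$ is large, $M_m=\min\{N_m,2L\}$ satisfies
\begin{equation}\label{eq:M}
 2\le N_m^{1/\kp}\le M_m,\qquad M_m\ge6400 .
\end{equation}

Let $S_m$ be a pattern with $N_m$ sheets. Put $\Omega=\prod_{m\ge1}(S_m\times\{1,\dots,Q_m\})$, with the uniform product measure $\PP$, and write $\om=(s_m,q_m)_{m\ge1}$. An \emph{$m$-cell} is a subset of $\Omega$ obtained by fixing the first $m$ pairs. Put $[\om]_m=s_1\cdots s_m\in W_m=S_1\times\dots\times S_m$. The group $\F$ acts on $W_m$ by the recursion
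\[
 a_i(vs)=(a_i^{\gamma_i(s)}v)\,\sigma_i(s),\qquad v\in W_{m-1},\ s\in S_m,
\]
where $W_0$ is a point. We regard $W_m$ as a graph with an edge from $v$ to $a_iv$ for each $v$ and $i$.

Let $T_i^{L^{-m}}\colon\Omega\to\Omega$ apply $a_i$ to $[\om]_m$ and fix all other coordinates. It preserves $\PP$. By Lemma~\ref{lem:pattern}, $(T_i^{L^{-m-1}})^L=T_i^{L^{-m}}$, so $T_i^t$ is defined for $t\in\Z[1/L]$. For $0\le t\le L^{-m}$, the word $[T_i^t\om]_m$ is either $[\om]_m$ or $a_i[\om]_m$, and it differs from $[\om]_m$ with probability at most $tL^m$. Hence $f\mapsto f\circ T_i^t$ extends to a strongly continuous group of isometries of $L^2(\PP)$. We denote its generator by $\partial_i$ and put $\partial=(\partial_1,\partial_2)$.

Difference quotients show that $\partial_i$ obeys the chain rule for $C^1$ functions of bounded elements of its domain. It is also local: $\partial_if=0$ a.e.\ on $\{f=0\}$. To see this, apply the closedness of $\partial_i$ to $\phi_k(f)$, where $\phi_k\to0$ uniformly and $\phi_k'\to1_{\{0\}}$ boundedly.

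Define
\[
 h\colon\Omega\to\T,\qquad h(\om)=\sum_{m\ge1}L^{-m}b(s_m).
\]
Then $h(T_i^t\om)=h(\om)+te_i$, and $h$ maps an $m$-cell into a square of side $2L^{-m}$ with vertices in $L^{-m}\Z^2$.

Let $U_j$ be the open set of $y\in\T$ such that the fractional part of $L^{j-1}y_1$ or of $L^{j-1}y_2$ lies in $(\ell/L,(\ell+1)/L)$. The coordinate $q_j$ will matter only over $U_j$. Put
\[
 r_m(y)=\prod_{j\le m}\bigl(N_jQ_j^{1_{U_j}(y)}\bigr)^{-1/\kp},\qquad r_m(\om)=r_m(h(\om)).
\]
By \eqref{eq:param} and \eqref{eq:M},
\begin{equation}\label{eq:ratio}
 cL^{m-k}\le r_k/r_m\le2^{m-k},\qquad k\ge m.
\end{equation}

\begin{lemma}\label{lem:gentle}
For each $C_0$, a square of side $C_0L^{-m}$ meets $\partial U_j$ for only boundedly many $j\le m$. In particular, $r_m$ varies by at most a bounded factor on such a square.
\end{lemma}
\begin{proof}
The set $\partial U_j$ lies on the lines $y_i\in L^{-j}(L\Z+\{\ell,\ell+1\})$. Two parallel lines belonging to indices $j<j'$ are at distance at least $L^{-j'}$. They can both meet the square only if $L^{m-j'}\le C_0$.
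\end{proof}

Let $\rho$ be the probability measure on $\T$ under which the pairs of $L$-adic digits are independent, with the following laws. The $j$th pair takes a given value with probability $N_j^{-\beta/\kp}/Z_j$ if neither entry is $\ell$, and with probability $(N_jQ_j)^{-\beta/\kp}/Z_j$ otherwise. By \eqref{eq:param} and Lemma~\ref{lem:gentle}, any square of side $L^{-m}$ containing $y$ has $\rho$-measure comparable to $r_m(y)^\beta$.

Choose sheets $z_m$ and the numbers $q_m$ uniformly, and $y$ with law $\rho$, all independently. Let $\sum L^{-m}u_m$ be the $L$-adic expansion of $y-\sum L^{-m}p_{z_m}$ in $\T$, and put $s_m=(p_{z_m}+u_m,z_m)$. Let $\mu$ be the law of the resulting $\om$. We have $h(\om)=y$. Given all the sheets, prescribing $u_1,\dots,u_m$ amounts to placing $y$ in a square of side $L^{-m}$. Hence
\begin{equation}\label{eq:mu}
 \mu(w)\asymp L^{2m}\,\PP(w)\,r_m(\om)^\beta\qquad\text{for every $m$-cell $w\ni\om$.}
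\end{equation}

For $C_0\ge1$, let $\cN_m(\om,C_0)$ be the set of $\om'\in\Omega$ such that
\begin{itemize}
\item $[\om']_m$ is within graph distance $C_0$ of $[\om]_m$;
\item $q_j'=q_j$ for every $j\le m$ with $\dist(h(\om),\T\setminus U_j)>C_0L^{-m}$.
\end{itemize}
This set is a union of $m$-cells, and $|h-h(\om)|\le(C_0+2)L^{-m}$ on it. By Lemma~\ref{lem:gentle} and \eqref{eq:mu},
\begin{equation}\label{eq:volume}
 \PP(\cN_m(\om,C_0))\asymp L^{-2m}r_m(\om)^\kp,\qquad
 \mu(\cN_m(\om,C_0))\asymp r_m(\om)^\alpha ,
\end{equation}
with constants depending on $C_0$.

A \emph{step} replaces an $m$-cell $w$ by $T_i^{\pm L^{-m}}w$. A \emph{switch} changes one coordinate $q_j$ of $w$, where $j\le m$ and $h(w)\cap U_j=\emptyset$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}[\rm(i)]
\item The $(m+1)$-cells in an $m$-cell are connected, within that cell, by steps and switches.
\item There is a constant $C_1\ge16$ such that any two $m$-cells in $\cN_m(\om,16)$ are connected within $\cN_m(\om,C_1)$ by switches and at most $C_1$ steps.
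\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) follows from Lemma~\ref{lem:pattern}, since $q_{m+1}$ can be switched when $b(s_{m+1})=x^\circ$.

For (ii), start from the cell $w\ni\om$. If $q_j$ has to be changed and cannot be switched at once, then $\partial U_j$ is within $16L^{-m}$ of $h(\om)$. This happens for boundedly many $j$. For such $j$, note that $\T\setminus U_j$ is a union of closed squares of side $(L-1)L^{-j}$. Boundedly many steps lead to a cell mapped into one of them. We switch there and retrace the steps. Finally, at most $16$ steps correct $[\om]_m$.
\end{proof}

\subsection{The state space}
Suppose that $[\om']_k=a[\om]_k$ with $a\in\{1,a_1,a_2\}$. The recursion defining the action gives $[\om']_m=c_m[\om]_m$ for $m\le k$. Here, $c_k=a$, and $c_{m-1}=c_m$ if $c_m=a_i$ and $\gamma_i(s_m)=1$, while $c_{m-1}=1$ otherwise. The following proposition is the key to the construction. It is proved in Section~5.

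\begin{proposition}\label{prop:key}
There are continuous maps $\Theta_m$, $m\ge0$, from $\Omega$ to the probability measures on $\{g\in\F\mid|g|\le8\}$ such that, in the situation above,
\[
 \Delta_m=\|\Theta_m(\om')c_m-\Theta_m(\om)\|
\]
satisfies the following.
\begin{enumerate}[\rm(i)]
\item $\Delta_m\le Cr_k(\om)/r_m(\om)$.
\item If $\om'=T_i^{L^{-k}}\om$ and $w$ is a $j$-cell with $m\le j\le k$, then
$\fint_w\Delta_m^2\,d\PP\le C4^{m-j}L^{2(j-k)}$.
\end{enumerate}
\end{proposition}

Fix a nonnegative $\chi\in C_c^\infty((-1,1)^2)$ with $\sum_{y\in\Z^2}\chi(\cdot-y)=1$. Let $m\ge1$. For $v\in W_m$, put
\[
 \varphi_v(\om)=\Theta_m(\om)\bigl(\{g\mid g[\om]_m=v\}\bigr).
\]
In the situation above, $|\varphi_v(\om')-\varphi_v(\om)|\le\Delta_m$. For $y\in L^{-m}\Z^2/\Z^2$, let $I(y)$ be the set of $j\le m$ with $\dist(y,\T\setminus U_j)\ge2L^{-m}$. For $\mathbf q\in\prod_{j\in I(y)}\{1,\dots,Q_j\}$, put
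\[
 \psi_{y,\mathbf q}(\om)=\chi\bigl(L^m(h(\om)-y)\bigr)\,1_{\{(q_j)_{j\in I(y)}=\mathbf q\}} .
\]
The products $f=\varphi_v\psi_{y,\mathbf q}$ form a partition of unity $\cP_m$, and only boundedly many of them are nonzero on any $m$-cell. Moreover,
\begin{equation}\label{eq:support}
 f(\om)>0\ \text{ implies }\ \{f>0\}\subset\cN_m(\om,16).
\end{equation}
Give $f$ the weight $r(f)=r_m(y)$, and define a pseudometric on $\Omega$ by
\[
 d(\om,\om')=\sup_{m\ge1}\ \sup_{f\in\cP_m}r(f)\,|f(\om)-f(\om')| .
\]

\begin{lemma}\label{lem:balls}
If $d(\om,\om')<cr_m(\om)$, then $\om'\in\cN_m(\om,16)$. Conversely, if $\om'\in\cN_m(\om,C_0)$, then $d(\om,\om')\le Cr_m(\om)$, where $C$ depends on $C_0$.
\end{lemma}
\begin{proof}
Some $f\in\cP_m$ satisfies $f(\om)\ge c$, and then $r(f)\asymp r_m(\om)$. The first assertion follows from \eqref{eq:support}.

For the converse, let $f=\varphi_v\psi_{y,\mathbf q}\in\cP_k$ be nonzero at $\om$ or $\om'$. Choose $k_0$ with $L^{k_0}>2C_0+2$. If $k\ge m-k_0$, then $r(f)\le Cr_m(\om)$. If $k<m-k_0$, then $r(f)\asymp r_k(\om)$, and every $j\in I(y)$ satisfies $\dist(h(\om),\T\setminus U_j)>C_0L^{-m}$. Thus $q_j'=q_j$ for these $j$, and the values of $\psi_{y,\mathbf q}$ at $\om$ and $\om'$ differ by at most $CL^{k-m}$. Proposition~\ref{prop:key}\,(i), applied along a path of length at most $C_0$ in $W_m$, shows that the values of $\varphi_v$ differ by at most $Cr_m(\om)/r_k(\om)$. We conclude by \eqref{eq:ratio}.
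\end{proof}

Let $K=\Omega/\{d=0\}$. By Lemma~\ref{lem:balls}, the quotient map is continuous, so $K$ is compact, and $h$ descends to a continuous map on $K$. Changing $q_j$ at a point with $h(\om)\notin U_j$ does not change the point of $K$. In particular, a switch does not move any point of $K$. We identify functions on $K$ with their lifts, and we denote the image of $\mu$ on $K$ again by $\mu$. By \eqref{eq:ratio}, \eqref{eq:volume}, and Lemma~\ref{lem:balls}, $\mu(B(x,r))\asymp r^\alpha$ for $r<\diam K$.

\begin{lemma}\label{lem:geodesic}
The metric $d$ is bi-Lipschitz equivalent to a geodesic metric.
\end{lemma}
\begin{proof}
The \emph{center} of an $m$-cell is its point with $s_j=((\ell,\ell),1)$ and $q_j=1$ for all $j>m$. If $\om$ is such a center, then $h(\om)\in L^{-m}(\Z^2+(\frac12,\frac12))$. Since $L$ is odd, both coordinate lines through $h(\om)$ lie in $U_j$ for all $j>m$. By \eqref{eq:param},
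\[
 r_k(T_i^t\om)\asymp L^{m-k}r_m(\om),\qquad k\ge m,\ 0\le t\le L^{-m}.
\]
Lemma~\ref{lem:balls} shows that increasing $t$ by $L^{-k}$ moves $T_i^t\om$ by at most $CL^{m-k}r_m(\om)$. Thus $t\mapsto T_i^t\om$ extends to a curve in $K$ of length at most $Cr_m(\om)$. It joins the centers of two cells related by a step.

The center of an $m$-cell is also the center of one of its $(m+1)$-cells. By Lemma~\ref{lem:chain}\,(i) and \eqref{eq:ratio}, any $\om$ is joined to the center of its $m$-cell by a curve of length at most $C\sum_{k\ge m}r_k(\om)\le Cr_m(\om)$. Given $\om,\om'$ at positive distance, choose $m\ge0$ with $\om'\in\cN_m(\om,16)$ and $r_m(\om)\le Cd(\om,\om')$. Lemma~\ref{lem:chain}\,(ii) gives a curve between them of length at most $Cd(\om,\om')$. The induced length metric is therefore comparable to $d$, and it is geodesic by compactness.
\end{proof}

\begin{lemma}\label{lem:nagata}
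The Nagata dimension of $K$ is one.
\end{lemma}
\begin{proof}
Define $d_0$ in the same way as $d$, with the weight $2^{-m}$ for $f\in\cP_m$. By \eqref{eq:ratio}, the proof of Lemma~\ref{lem:balls} applies to $d_0$ with $2^{-m}$ in place of $r_m$. Thus $d_0(\om,\om')\asymp2^{-m}$ implies $d(\om,\om')\asymp r_m(\om)$. By \eqref{eq:ratio} again, $d$ and $d_0$ are quasisymmetrically equivalent, so it suffices to treat $d_0$.

Give the edges of $W_m$ length one. For $v\in W_m$, the map $g\mapsto gv$ extends to a covering map from $\cT$ to this metric graph. Let $\pi_m(\om)$ be the image of the barycenter of $\Theta_m(\om)$ under the covering map for $v=[\om]_m$. It lies within distance $8$ of $[\om]_m$. The barycenter map of a tree commutes with isometries and is $1$-Lipschitz for $\|\cdot\|$ \cite[Theorem~6.3]{St}. By Proposition~\ref{prop:key}\,(i), there is $k_0$ such that $\pi_m(\om')$ is at distance less than $1/2$ from $\pi_m(\om)$ whenever $\om'\in\cN_{m+k_0}(\om,16)$.

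Cover the graph by the closed $1/4$-neighborhoods of the vertices, in one color, and the closed middle halves of the edges, in another. Distinct sets of the same color are at distance at least $1/2$. Split each preimage $E$ under $\pi_m$ according to the values of those $q_j$, $j\le m$, with $\dist(h(E),\T\setminus U_j)>16L^{-m}$. If $\om$ belongs to one of the resulting pieces, then this piece is contained in $\cN_m(\om,C)$, and $\cN_{m+k_0}(\om,16)$ meets no other piece of the same color. The pieces therefore have $d_0$-diameter at most $C2^{-m}$, and those of the same color are $c2^{-m}$-separated. Hence $\dN\le1$. Equality holds because $K$ is connected.
\end{proof}

\subsection{The Dirichlet form}
Let $\cC$ be the algebra of functions in $C(K)$ that belong to the domains of $\partial_1$ and $\partial_2$. Put
\[
 \cE(f,g)=\frac12\int_\Omega\partial f\cdot\partial g\,d\PP,\qquad f,g\in\cC .
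\]
For a cell $w$, we write $f_w=\fint_wf\,d\PP$ and $e_w(f)=\fint_w|\partial f|^2\,d\PP$.

An element of $L^2(\PP)$ whose difference quotients are bounded along a sequence $t\to0$ lies in the domain of $\partial_i$. Proposition~\ref{prop:key}\,(ii) thus gives $\cP_m\subset\cC$ and
\begin{equation}\label{eq:morrey}
 e_w(f)\le C4^{m-j}L^{2j}\qquad\text{for $f\in\cP_m$ and $j$-cells $w$ with $j\ge m$.}
\end{equation}
Here, we also used $|\partial\psi_{y,\mathbf q}|\le CL^m$. In particular, $\cC$ separates points and is dense in $C(K)$.

\begin{lemma}\label{lem:PI}
For $f\in\cC$ and any $m$-cell $w$,
\begin{equation}\label{eq:cellPI}
 \fint_w|f-f_w|^2\,d\PP+\fint_w|f-f_w|^2\,d\mu\le CL^{-2m}e_w(f).
\end{equation}
If $\om\in w$, then
\begin{equation}\label{eq:ballPI}
 \fint_{\cN_m(\om,16)}|f-f_w|^2\,d\mu
 \le Cr_m(\om)^{-\kp}\int_{\cN_m(\om,C_1)}|\partial f|^2\,d\PP .
\end{equation}
\end{lemma}
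\begin{proof}
A switch does not change $f_w$. If $w'=T_i^{L^{-m}}w$, then $T_i^tw\subset w\cup w'$ for $0\le t\le L^{-m}$. Integrating $\partial_if$ along the flow gives
\begin{equation}\label{eq:step}
 |f_w-f_{w'}|^2\le L^{-2m}\bigl(e_w(f)+e_{w'}(f)\bigr).
\end{equation}
Let $f_k$ be the function equal to $f_{w'}$ on each $k$-cell $w'$. By \eqref{eq:step} and Lemma~\ref{lem:chain}\,(i), $|f_{k+1}-f_k|^2\le CL^{-2k}e_{w'}(f)$ on $w'$. For $k\ge m$ and $w'\subset w$, \eqref{eq:ratio} and \eqref{eq:mu} give
\[
 \frac{\mu(w')}{\mu(w)}\le C2^{\beta(m-k)}L^{2(k-m)}\frac{\PP(w')}{\PP(w)} .
\]
Summing over $w'$, we obtain
\[
 \fint_w|f_{k+1}-f_k|^2\,d\mu\le C2^{\beta(m-k)}L^{-2m}e_w(f).
\]
The same holds for $\PP$, with the factor $L^{2(m-k)}$ in place of $2^{\beta(m-k)}$. Since $f_k\to f$ uniformly, \eqref{eq:cellPI} follows.

Put $\cN=\cN_m(\om,C_1)$. By Lemma~\ref{lem:gentle}, all but boundedly many of the coordinates $q_j$, $j\le m$, that vary on $\cN$ satisfy $h(\cN)\cap U_j=\emptyset$. On $\cN$, the function $f$ does not depend on these coordinates. Neither does $\partial f$, because $\partial$ is local and commutes with permutations of the values of $q_j$. Hence, for every $m$-cell $w'\subset\cN$,
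\[
 L^{-2m}e_{w'}(f)\le CL^{-2m}\fint_{\cN}|\partial f|^2\,d\PP
 \le Cr_m(\om)^{-\kp}\int_{\cN}|\partial f|^2\,d\PP ,
\]
by \eqref{eq:volume}. Now \eqref{eq:ballPI} follows from \eqref{eq:cellPI}, \eqref{eq:step}, and Lemma~\ref{lem:chain}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
By \eqref{eq:cellPI}, for every $m$ there is a constant $C(m)$ such that
\[
 \|f\|_{L^2(\PP)}^2\le C(m)\|f\|_{L^2(\mu)}^2+CL^{-2m}\cE(f,f),\qquad f\in\cC .
\]
Thus an $\cE$-Cauchy sequence that tends to $0$ in $L^2(\mu)$ also tends to $0$ in $L^2(\PP)$. Since the operators $\partial_i$ are closed, $(\cE,\cC)$ is closable in $L^2(K,\mu)$. By the chain rule and the locality of $\partial$, its closure $(\cE,\cF)$ is a strongly local regular Dirichlet form \cite[Section~3.1]{FOT}. For $f,g\in\cC$, the Leibniz rule shows that $\nu_{f,g}$ is the image on $K$ of $(\partial f\cdot\partial g)\,\PP$.

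We verify the hypotheses of Theorem~\ref{th:criterion}. Inequality \eqref{eq:PI} follows from \eqref{eq:ballPI}, Lemma~\ref{lem:balls}, and the density of $\cC$ in $\cF$.

Consider a ball $B(x,R)$, where we may assume $R\le\diam K$. By \eqref{eq:ratio}, \eqref{eq:support}, and Lemmas~\ref{lem:gentle} and~\ref{lem:balls}, we can choose $m$ so that $r_m\asymp R$ on $B(x,2R)$ and every set $\{f>0\}$, $f\in\cP_m$, that meets $B(x,R)$ has diameter less than $R/2$. Let $\xi$ be the sum of these $f$. It is a cutoff function for $B(x,R)\subset B(x,2R)$, and it satisfies \eqref{eq:morrey} because the overlap is bounded.

A ball of radius $t\le cR$ centered on $\supp\xi$ lifts into some $\cN_j(\om,16)$ with $j\ge m$ and $r_j(\om)\asymp t$. By \eqref{eq:morrey} and \eqref{eq:volume}, its $\nu_\xi$-measure is at most $C4^{m-j}t^\kp$. By \eqref{eq:ratio}, $4^{m-j}\le C(t/R)^\delta$ with $\delta=\log4/\log L$. This gives \eqref{eq:CE} for such balls, and then for all balls by the doubling property. The same argument applies to the geodesic metric of Lemma~\ref{lem:geodesic}. With this metric, the space is sub-Gaussian of type $(\alpha,\beta)$, and $\dN=1$ by Lemma~\ref{lem:nagata}.

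Finally, take smooth functions $u_1,u_2$ on $\T$ that equal the two coordinates on a small open square $O$. Then $f_i=u_i\circ h$ belongs to $\cC$, and $\partial_jf_i=\delta_{ij}$ on $h^{-1}(O)$. So $\Phi_{(f_1,f_2)}=I$ on a set of positive energy measure, and $\dm\ge2$ by Theorem~\ref{th:index}. The last assertion follows from this example and Theorem~\ref{th:main1}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}
We first construct maps to $\cT$ for a single pattern, and then iterate them across the scales.

\subsection{Local maps to the tree}
Fix a pattern $S$ with $M\ge6400$. On $\hat S=S\times\F$, define commuting left and right actions of $\F$ by
\[
 a_i(s,g)=(\sigma_is,\,a_i^{\gamma_i(s)}g),\qquad(s,g)g'=(s,gg').
\]
We call $g$ the \emph{label} of $(s,g)$ and put $b(s,g)=b(s)+L\bar g$. Then $b(a_ip)=b(p)+e_i$, so $b$ is a covering map from the graph $\hat S$, with edges $\{p,a_ip\}$, onto the grid $\Z^2$. Lift $\tau_i$ to $\hat S$ in the same way as $\sigma_i$, and put $\Pi(s,g)=(\Pi s,g)$. Then $a_1=\Pi\tau_1\Pi^{-1}$ and $a_2=\tau_2$ on $\hat S$.

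\begin{lemma}\label{lem:local}
There are maps $\Psi_y\colon\{p\in\hat S\mid|b(p)-y|\le15\}\to\cT$, $y\in\Z^2$, and numbers $\eps(s)\in[0,1/M]$, $s\in S$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $\Psi_{y+L\bar g}(pg)=\Psi_y(p)g$, and $\Psi_y(p)$ is within distance $6$ of the label of $p$.
\item If $|y-b(s)|\le3$, the map $g\mapsto\Psi_y(g(s,1))$ is $\eps(s)$-Lipschitz on $\{|g|\le9\}$. If $\eps(s)>1/(2M)$, this map is the same for all such $y$.
\item If $\eps(s)>0$, then $b(s)$ is within distance $20$ of $[0,L/10]^2+L\Z^2$. The mean of $(L\eps(s))^2$ over $S$ is at most $1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{walls} of the sheet $z$ are the lines $x_i\in p_{z,i}-\frac12+L\Z$, and its \emph{vortices} are the points where two of them cross. On this sheet, $\tau_i$ changes the label exactly when it crosses a wall. Modulo $L\Z^2$, the corners of $C_z$ form an $80\times80$ block centered at a vortex. Distinct blocks of one bundle are at distance more than $40$.

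Consider the box $\{|x-y|\le15\}$. If it meets $x^\circ+L\Z^2$, it meets no wall, and we let $\Psi_y$ be the label. Otherwise, edges over the box do not join different bundles, and we treat each bundle $G$ separately. All changes of labels below are left multiplications, chosen periodically in $y$, so they commute with the right action.

\emph{Boxes surrounding no vortex of $G$.}
Each sheet has at most one wall in the box. If the box meets no block of $G$, multiply the labels on one side of each wall by the appropriate $a_i^{\pm1}$, so that the $\tau_i$ preserve the new labels.

If the box meets the block of a sheet $z$, do the same for each $z'\ne z$, on the side of its wall away from the corner to which $z'$ is assigned. Then $\Pi$ still preserves labels. If $z$ itself has a wall in the box, correct the labels of $z$ on one side. Apply the same factor to all labels of the sheets assigned to corners on that side.

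In either case, the new label is preserved by $\Pi$ and the $\tau_i$, hence it is constant along the edges of $\hat S$ over the box. It is within distance $2$ of the old label. We take it as $\Psi_y$.

\emph{Boxes surrounding a vortex of $z\in G$.}
Such a box lies in the block, and we define one map on the whole block. Relabel the sheets $z'\ne z$ as above, so that labels change only when $\tau_i$ crosses a wall on the sheet $z$.

Along an edge inside a corner, $\Pi$ commutes with $\tau_i$. Consequently, going around any unit square of the block other than the central one is conjugate to going around it by $\tau_1$ and $\tau_2$. Its lifts to $\hat S$ are therefore closed.

Now follow the central square counterclockwise. At each of its four vertices, $\Pi^{\pm1}$ is applied between two consecutive $\tau$-moves. A path arriving at a vertex on the sheet $z$ is diverted successively through all sheets assigned to that corner. It makes one full turn on each of them and then resumes on $z$. So it returns to its starting element of $S$ after exactly $|G|$ turns, having visited every sheet of $G$. Meanwhile it crosses the walls of $z$ four times, in the original cyclic order. Its label is thus multiplied by a cyclic conjugate of $a_2^{-1}a_1^{-1}a_2a_1$. As this word is cyclically reduced, the labels along the infinite lifted path run monotonically through a geodesic line $\lambda\colon\R\to\cT$, advancing by $4$ in every $|G|$ turns.

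Fill in all unit squares except the central one. The component of this path over the block is then the universal cover of an annulus. Let $\vartheta$ be the lifted polar angle around the vortex. Normalize $\vartheta$ and the arc length parameter of $\lambda$ so that, at one vertex of the path, $\vartheta=0$ and the new label is $\lambda(0)$. Put
\[
 \Psi_y(p)=\lambda\bigl(2\vartheta(p)/(\pi|G|)\bigr).
\]
The stabilizer of the component under the right action is cyclic. Its generator adds $2\pi|G|$ to $\vartheta$ and translates $\lambda$ by $4$. All components over this block and its translates are right translates of this one, so the definition extends equivariantly to them.

On the path, $\Psi_y$ is within distance $4$ of the new label. Every other vertex is joined to the path inside a corner, with constant new label and with a total change of angle at most $\pi/4$. This proves (a).

A side of the central square subtends the angle $\pi/2$, and every other edge subtends at most $\pi/4$. Hence $\Psi_y$ changes by $1/|G|$ along edges over the central square and by at most $1/(2|G|)$ along all others.

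\emph{The numbers $\eps(s)$.}
Let $G$ be the bundle of $s$. Put $\eps(s)=0$ if no box with $|y-b(s)|\le3$ surrounds a vortex of $G$. Put $\eps(s)=1/|G|$ if some edge of the subtree $\{|g|\le9\}$ is sent by $g\mapsto b(g(s,1))$ to a side of a central square of $G$. In this case, all boxes with $|y-b(s)|\le3$ surround that vortex and carry the same map. Put $\eps(s)=1/(2|G|)$ in the remaining case. Then (b) and the first part of (c) hold.

Of the $L^2|G|$ elements of $S$ in the bundle $G$, at most $40^2|G|^2$ have $\eps(s)>0$. The mean of $(L\eps(s))^2$ over them is at most $40^2/|G|\le1/4$, where the mean is taken over all $L^2|G|$ elements.
\end{proof}

\subsection{Iteration across the scales}
We identify a point on an edge of $\cT$ with the corresponding convex combination of the unit masses at the two endpoints. This identification is $1$-Lipschitz for $\|\cdot\|$. Put
\[
 H_m(\om)=\sum_{j>m}L^{m-j}b(s_j)\in[0,2]^2 .
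\]
We define the maps $\Theta_m$ by the equations
\begin{equation}\label{eq:fixed}
 \Theta_{m-1}(\om)=\sum_{y\in\Z^2}\chi\bigl(b(s_m)+H_m(\om)-y\bigr)
 \sum_{g\in\F}\Theta_m(\om)(g)\,\Psi_y(g(s_m,1)),\qquad m\ge1,
\end{equation}
where $\Psi_y$ belongs to the pattern $S_m$. By Lemma~\ref{lem:local}\,(a) and (b), each $\Psi_y(g(s_m,1))$ occurring here is within distance $6+9/M_m<7$ of the identity. So the right side is a probability measure on $\{|g|\le8\}$ whenever $\Theta_m(\om)$ is.

By Lemma~\ref{lem:local}\,(b) and the definition of the norm,
\begin{equation}\label{eq:contract}
 \Bigl\|\sum_g\eta(g)\Psi_y(g(s_m,1))\Bigr\|\le\eps(s_m)\|\eta\|
\end{equation}
for every $\eta$ of total mass zero supported in $\{|g|\le9\}$. Thus \eqref{eq:fixed} is a fixed point equation for a contraction, in the supremum distance, on the sequences of continuous maps $\Theta_m$ that depend only on $s_{m+1},s_{m+2},\dots$. We take its unique solution.

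\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $1\le m\le k$. In $\hat S_m$, we have $c_m(s_m,1)=(s_m',1)c_{m-1}$. In particular, $b(s_m)+\bar c_m=b(s_m')+L\bar c_{m-1}$. By equivariance,
\[
 \Theta_{m-1}(\om')c_{m-1}=\sum_y\chi\bigl(b(s_m)+\bar c_m+H_m(\om')-y\bigr)
 \sum_g\bigl(\Theta_m(\om')c_m\bigr)(g)\,\Psi_y(g(s_m,1)).
\]
Only terms with $|y-b(s_m)|\le3$ and $|g|\le9$ occur. The vector $\bar c_m+H_m(\om')-H_m(\om)$ has norm at most $3$ for $m=k$, and it is divided by $L$ when $m$ decreases by one. Subtracting \eqref{eq:fixed} and using \eqref{eq:contract}, we obtain
\begin{equation}\label{eq:rec}
 \Delta_{m-1}\le\eps(s_m)\Delta_m+CL^{m-k},\qquad\Delta_k\le17 .
\end{equation}
If $\eps(s_m)>1/(2M_m)$, the term $CL^{m-k}$ can be omitted, because the inner sums then do not depend on $y$.

(i) If $\eps(s_m)>0$, then $h(\om)\notin U_m$ by Lemma~\ref{lem:local}\,(c), since $L^mh(\om)\equiv b(s_m)+H_m(\om)$ modulo $L\Z^2$. In that case, \eqref{eq:M} gives
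\[
 r_m(\om)/r_{m-1}(\om)=N_m^{-1/\kp}\ge1/M_m .
\]
Put $u_m=\Delta_mr_m(\om)/r_k(\om)$. If $\eps(s_m)>1/(2M_m)$, then $u_{m-1}\le u_m$. Otherwise, \eqref{eq:rec} and \eqref{eq:ratio} give $u_{m-1}\le u_m/2+C$. Hence $u_m$ is bounded.

(ii) When $\om'=T_i^{L^{-k}}\om$, the function $\Delta_m$ depends only on $s_{m+1},s_{m+2},\dots$. It is therefore independent of $s_m$ under $\PP$. By \eqref{eq:rec} and Lemma~\ref{lem:local}\,(c),
\[
 L^{k-m+1}\|\Delta_{m-1}\|_{L^2(\PP)}\le\tfrac12L^{k-m}\|\Delta_m\|_{L^2(\PP)}+C .
\]
So $\|\Delta_j\|_{L^2(\PP)}\le CL^{j-k}$ for all $j\le k$. Iterating \eqref{eq:rec} with $\eps\le1/2$ also gives the pointwise bound
\[
 \Delta_m\le2^{m-j}\bigl(\Delta_j+CL^{j-k}\bigr),\qquad m\le j\le k .
\]
The law of $\Delta_j$ conditioned on a $j$-cell is its law under $\PP$. This proves (ii).
\end{proof}

\end{document}
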